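\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ind}{\operatorname{Ind}}

\title[Simple quotients and amalgams]{Simple quotients of $C^*$-algebras of free products with amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22D25, 20E06 (Primary) 46L05, 20E08 (Secondary)}
\keywords{$C^*$-simplicity, free product with amalgamation, maximal ideal, purely infinite $C^*$-algebra}

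\begin{document}

\begin{abstract}
We determine the maximal ideals of the reduced $C^*$-algebra of every countable nondegenerate free product with amalgamation in terms of its two one-sided kernels.
If the amalgam has trivial kernel and is not $C^*$-simple, then these ideals are classified by minimal systems of one-dimensional characters, every simple quotient is purely infinite, and there are continuum many ideals.

When the kernel is trivial and the one-sided kernels are not, the classification extends to the full group $C^*$-algebra.
For the amalgam of Ivanov and Omland, the simple quotients of the reduced $C^*$-algebra are parametrized by the minimal subshifts on four symbols.
\end{abstract}

\maketitle

\section{Introduction}

Since Powers \cite{Powers} proved that $C^*_r(\F_2)$ is simple, much work has gone into deciding which groups are $C^*$-simple, that is, have a simple reduced $C^*$-algebra.
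Kalantar and Kennedy \cite{KK} answered this in terms of boundary actions.
Breuillard, Kalantar, Kennedy, and Ozawa \cite{BKKO} showed that uniqueness of the trace is equivalent to triviality of the amenable radical, and Le~Boudec \cite{Boudec} found groups with a unique trace that are not $C^*$-simple.

For a nondegenerate amalgam $G=G_0*_HG_1$, Ivanov and Omland \cite{IO} introduced two one-sided kernels $K_0$ and $K_1$, whose intersection is the kernel of the amalgam.
They proved that $G$ is $C^*$-simple if $K_0$ is trivial, and that it is not if $K_0$ is nontrivial and amenable \cite[Theorems~3.2 and~5.9]{IO}.
They also constructed an amalgam $\Gamma$ of the second kind with trivial kernel.
When the kernel is trivial and $K_0$ is nonamenable, $G$ is $C^*$-simple by work of Le~Boudec and Matte~Bon \cite{LBMB}, see also \cite{BIO}.
The simple algebras obtained in this way are now known to be selfless in the sense of Robert, by results of Ozawa \cite{Ozawa} and Arimoto \cite{Arimoto}.

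Less is known when simplicity fails.
Kalantar and Scarparo \cite{KS} obtained simple $C^*$-algebras from quasi-regular representations of boundary stabilizers.
Flores and Gondek \cite{FG} proved pure infiniteness for extreme boundaries that are not topologically free, and allowed twisting by characters that extend to class functions on the whole group.
For an arbitrary group, Brix, Bruce, Li, and Scarparo \cite{BBLS} matched the maximal ideals of $C^*_r(G)$ with the maximal co-induced ideals in the $C^*$-algebra of a stabilizer on the Furstenberg boundary, and deduced uniqueness of the maximal ideal for Thompson's group $T$.

In this article we strengthen the simplicity criterion of \cite{IO} to a description of all simple quotients.
We first show, for any countable nondegenerate amalgam, that the maximal ideals of $C^*_r(G)$ correspond to maximal compatible pairs of ideals in $C^*_r(K_0)$ and $C^*_r(K_1)$ (Theorem~\ref{thm:general}).
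This is a counterpart for trees of the theorem in \cite{BBLS}.
Our main results concern the case where the kernel is trivial and $K_0$ is not, and there the answer is commutative.
\begin{itemize}
\item Let $M$ be the normal closure of $[K_0,K_0]$.
Apart from those coming from $G/M$, and the kernel of the regular representation when $G$ is $C^*$-simple, the maximal ideals of the \emph{full} algebra $C^*(G)$ correspond bijectively to minimal compatible pairs of closed sets of characters of $K_0$ and $K_1$.
If $K_0$ is amenable, these pairs give exactly the maximal ideals of $C^*_r(G)$ (Theorem~\ref{thm:main}).
\item All the corresponding simple quotients are purely infinite, and every quotient of $C^*_r(G)$ by a nonzero proper ideal is properly infinite (Theorem~\ref{thm:infinite}).
\item If $C^*_r(G)$ is not simple, it has continuum many ideals (Proposition~\ref{prop:many}).
\end{itemize}
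In Section~\ref{sec:example} we find that $C^*_r(\Gamma)$ has one maximal ideal for each minimal subshift on four symbols.
Characters that extend to class functions account for only four of them.

Several ideas below come from earlier work.
Lemma~\ref{lem:concentrate} is the contraction argument for states from \cite{BKKO}.
Products such as $(1-a)(1-b)$, with $a$ and $b$ disjointly supported, were used by Haagerup and Olesen \cite{HO} and in \cite{IO}.
Proposition~\ref{prop:trichotomy} is an analog, for unitary representations, of the results of \cite{LBMB} on confined subgroups.
The splitting of a group element into two partial isometries in Lemma~\ref{lem:average} is taken from Haagerup and Pisier \cite{HP} and Ozawa \cite{Ozawa}.

We do not describe the whole ideal lattice.
Nor do we decide whether a $C^*$-simple amalgam with nontrivial kernel must be selfless.

\section{Preliminaries}

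Groups are discrete and countable, representations are unitary and nonzero, and ideals are closed and two-sided.
We identify a representation $\pi$ of $G$ with a representation of $C^*(G)$, and put $C^*_\pi(L)=\pi(C^*(L))$ for a subgroup $L\leq G$.
We write $\pi\prec\rho$ if $\ker\rho\subseteq\ker\pi$, and call $\pi$ \emph{tempered} if $\pi\prec\lambda$, where $\lambda$ is the regular representation.
Characters are one-dimensional, and $\widehat L$ is the compact group of characters of $L$.

Restriction and induction preserve weak containment, and hence temperedness.
A group is amenable if and only if all its representations are tempered, if and only if it has a tempered character \cite[Appendices~F and~G]{BHV}.
If a state on $C^*(G)$ vanishes on $G\setminus L$, then its GNS representation is induced from that of its restriction to $L$.
Let $E_L\colon C^*(G)\to C^*(L)$ be the canonical conditional expectation.
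Looking at matrix entries gives
\begin{equation}\label{eq:kernel}
\ker\Ind_L^G\sigma=\{a\in C^*(G): E_L(g^{-1}ag')\in\ker\sigma\text{ for all }g,g'\in G\}.
\end{equation}

We also use three results on operator algebras.
\begin{itemize}
\item[(A1)] (Kadison, see \cite[2.8.3]{Dixmier}.) Given finitely many pairwise inequivalent irreducible representations of a $C^*$-algebra, and a self-adjoint operator and a finite set of vectors for each of them, one self-adjoint element of the algebra acts on all these vectors as the given operators do.
\item[(A2)] (Murray and von~Neumann \cite{MvN}.) If $x$ lies in a factor, $x'$ lies in its commutant, and $xx'=0$, then $x=0$ or $x'=0$.
\item[(A3)] (Haagerup \cite[Lemma~2.1]{Haagerup}.) A unital $C^*$-algebra without tracial states contains elements $v_1,\dotsc,v_k$ with $\sum v_i^*v_i=1$ and $\|\sum v_iv_i^*\|<1$.
\end{itemize}
A unital $C^*$-algebra is \emph{properly infinite} if it contains two isometries with orthogonal ranges.
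A simple unital $C^*$-algebra other than $\C$ is \emph{purely infinite} if for every nonzero $b\geq0$ there is $x$ with $x^*bx=1$.

\medskip

From now on, $G=G_0*_HG_1$ is a countable amalgam that is nondegenerate, meaning that both indices $[G_i:H]$ are at least $2$ and one of them is at least $3$.
Its Bass-Serre tree $T$ has vertex set $G/G_0\sqcup G/G_1$ and edge set $G/H$.
Deleting an edge divides the vertices into two \emph{half-trees} $Z$ and $Z^c$.
An end of $T$ lies in $Z$ if the rays representing it eventually do.
We write $G_Z$ for the subgroup fixing every vertex of $Z$.

Let $Z_i$ be the half-tree at the edge $H$ that contains the vertex $G_i$.
Each $Z_i$ has stabilizer $H$, and every half-tree is a translate of exactly one of them.
The one-sided kernels of \cite{IO} are $K_i=G_{Z_i}$, and $\ker G=K_0\cap K_1$ is the kernel of the action on $T$, see \cite[Section~5]{IO}.
We have
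\begin{equation}\label{eq:children}
gZ_1\subseteq Z_0\quad(g\in G_0\setminus H),\qquad gZ_0\subseteq Z_1\quad(g\in G_1\setminus H),
\end{equation}
and every inclusion of half-trees is a chain of translates of these.
Together with nondegeneracy, \eqref{eq:children} gives the following.
\begin{itemize}
\item[(T1)] For any half-trees $Z$ and $Z'$, there is $g\in G$ with $gZ\subseteq Z'$.
\item[(T2)] Every half-tree contains arbitrarily many pairwise disjoint half-trees.
\end{itemize}
In particular, each $G_Z$ contains a conjugate of every other $G_{Z'}$.

A half-tree $W$ is \emph{adapted} to a set $F\subseteq G$ if each $g\in F$ satisfies $g\in G_W$ or $gW\cap W=\varnothing$.
This property passes to smaller half-trees.

\begin{lemma}\label{lem:adapted}
For every finite $F\subseteq G$, each half-tree contains one that is adapted to $F$.
If $g\notin\ker G$, then $gW\cap W=\varnothing$ for some half-tree $W$.
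\end{lemma}

\begin{proof}
We may assume that $F=\{g\}$.
If $g$ moves an end lying in $Z$, then every sufficiently small half-tree containing that end is disjoint from its image.
Otherwise $g$ fixes the median $v$ of three ends in $Z$, and all rays from $v$ to ends in $Z$.
It then fixes every half-tree $W\subseteq Z$ with $v\notin W$.
The same argument shows that an element fixing all ends of $T$ lies in $\ker G$.
\end{proof}

Enumerate $G$, and choose half-trees $U_1\supsetneq U_2\supsetneq\dotsb$ with $U_n$ adapted to the first $n$ elements.
They determine an end $\omega$, which is fixed throughout the article.
Every half-tree containing $\omega$ contains some $U_n$.
The stabilizer of $\omega$ is $G_\omega=\bigcup_nG_{U_n}$, and if $g\notin G_\omega$, then $gU_n\cap U_n=\varnothing$ for large $n$.
By (T1), the orbit $G\omega$ meets every half-tree, so Lemma~\ref{lem:adapted} gives $\bigcap_g gG_\omega g^{-1}=\ker G$.

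Let $\rho=\Ind_{G_\omega}^G\sigma$; the regular representation is of this form.
The space of $\rho$ has one summand for each point $g\omega$ of the orbit.
Let $P_Z\neq0$ be the projection onto the summands with $g\omega$ in $Z$.
Then $\rho(g)P_Z\rho(g)^*=P_{gZ}$ and $P_{Z^c}=1-P_Z$, and disjoint half-trees give orthogonal projections.
If $g\omega$ lies in $Z$, then $c\in C^*(G_Z)$ acts on the corresponding summand as $\sigma(g^{-1}cg)$.
Finally, if $W$ is adapted to the support of $a\in\C[G]$, then
\begin{equation}\label{eq:compress}
P_W\rho(a)P_W=\rho(E_{G_W}(a))P_W.
\end{equation}

\begin{lemma}\label{lem:concentrate}
Let $\rho$ be induced from $G_\omega$, and let $\pi\prec\rho$.
\begin{itemize}
\item[(i)] $\pi$ weakly contains a representation induced from $G_\omega$.
\item[(ii)] Every normal subgroup on which $\pi$ is trivial is contained in $\ker G$.
\item[(iii)] If $\ker G=\{e\}$ and $C^*_\pi(G)$ has a tracial state, then $\lambda\prec\pi$.
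\end{itemize}
\end{lemma}

\begin{proof}
Take a state on $C^*_\pi(G)$, lift it to $C^*_\rho(G)$, and extend it to a state $\phi$ on all bounded operators.
By (T1) and (T2), the half-tree $U_n^c$ has $n$ pairwise disjoint translates.
Hence some $G$-conjugate $\phi_n$ of $\phi$ satisfies $\phi_n(P_{U_n})\geq1-1/n$.
A weak$^*$ cluster point $\psi$ of $(\phi_n)$ satisfies $\psi(P_{U_n})=1$ for all $n$.
Therefore $\psi(\rho(g))=\psi(P_{U_n}\rho(g)P_{U_n})$, and this is zero if $g\notin G_\omega$ and $n$ is large.

Since $\psi$ still defines a state on $C^*_\pi(G)$, we obtain (i).
If $\pi(g)=1$, then $\psi(\rho(g))=1$, so $g\in G_\omega$; this gives (ii).
If the original state is tracial, then it agrees with $\psi$ on $G$ and vanishes outside every conjugate of $G_\omega$.
In the setting of (iii) it is thus the function $\delta_e$, whose GNS representation is $\lambda$.
\end{proof}

\section{Maximal ideals for free products with amalgamation}

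In this section the kernel of $G$ is arbitrary.
By \eqref{eq:children}, we have $K_0\subseteq gK_1g^{-1}$ for $g\in G_0\setminus H$, and $K_1\subseteq gK_0g^{-1}$ for $g\in G_1\setminus H$.

\begin{definition}
A pair $J=(J_0,J_1)$ of proper $H$-invariant ideals $J_i\subseteq C^*(K_i)$ is \emph{admissible} if
\[
J_0\subseteq gJ_1g^{-1}\quad(g\in G_0\setminus H),\qquad J_1\subseteq gJ_0g^{-1}\quad(g\in G_1\setminus H).
\]
It is \emph{tempered} if each $J_i$ contains the kernel of the regular representation of $K_i$, and \emph{abelian} if each $C^*(K_i)/J_i$ is commutative.
\end{definition}

Tempered pairs can thus be viewed as pairs of ideals in $C^*_r(K_0)$ and $C^*_r(K_1)$.
We order admissible pairs by inclusion.
By Zorn's lemma each of them is contained in a maximal one, and being tempered or abelian passes to larger pairs.

Setting $J_{gZ_i}=gJ_ig^{-1}$, we identify an admissible pair with an equivariant family of proper ideals $J_Z\subseteq C^*(G_Z)$ such that $J_Z\subseteq J_W$ whenever $W\subseteq Z$.
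The closure $J_\omega$ of $\bigcup_nJ_{U_n}$ is a proper ideal of $C^*(G_\omega)$.
Choose a representation $\sigma_J$ of $G_\omega$ with kernel $J_\omega$, and put
\[
\rho_J=\Ind_{G_\omega}^G\sigma_J,\qquad I(J)=\ker\rho_J.
\]
By \eqref{eq:kernel}, the ideal $I(J)$ depends only on $J$ and increases with $J$.
If $c\in J_Z$ and $g\omega$ lies in $Z$, then $g^{-1}cg\in J_{g^{-1}Z}\subseteq J_\omega$.
Hence
\begin{equation}\label{eq:vanish}
\rho_J(c)P_Z=0\quad\text{for all }c\in J_Z.
\end{equation}

\begin{lemma}\label{lem:pair}
Let $\rho=\Ind_{G_\omega}^G\sigma$, and set $J_Z=\{c\in C^*(G_Z):\rho(c)P_Z=0\}$.
This defines an admissible pair $J$ with $\ker\rho\subseteq I(J)$.
It is tempered if $\rho$ is tempered, and abelian if $\sigma$ is a character.
\end{lemma}

\begin{proof}
The map $c\mapsto\rho(c)P_Z$ is a nonzero $^*$-homomorphism on $C^*(G_Z)$, so $J_Z$ is a proper ideal.
Equivariance, monotonicity, and the last sentence are immediate.

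Write $E=E_{G_\omega}$.
Let $a\in\ker\rho$, and choose $a'\in\C[G]$ with $\|a-a'\|<\varepsilon$.
Take $U=U_n$ adapted to the support of $a'$.
Then $E(a')=E_{G_U}(a')$, and \eqref{eq:compress} gives
\[
\operatorname{dist}(E(a'),J_U)=\|\rho(E(a'))P_U\|=\|P_U\rho(a')P_U\|<\varepsilon.
\]
As $\varepsilon$ is arbitrary, $E(a)\in J_\omega$.
The same applies to each $g^{-1}ag'$, so $a\in I(J)$ by \eqref{eq:kernel}.
\end{proof}

\begin{lemma}\label{lem:comaximal}
Let $J$ and $J'$ be admissible pairs such that $I(J)+I(J')$ is proper.
Then $(J_0+J_0',J_1+J_1')$ is admissible.
\end{lemma}

\begin{proof}
Only properness is at issue.
Suppose that $1=c+c'$ with $c\in J_Z$ and $c'\in J'_Z$ for some $Z$.
Choose $g_1,g_2,g_3\in G$ such that the half-trees $W_k=g_kZ^c$ are pairwise disjoint, and put $c_k=g_kcg_k^{-1}$ and $c_k'=g_kc'g_k^{-1}$.
The group $G_{g_kZ}$ preserves $W_k$ and fixes the other two half-trees pointwise.
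So in any representation induced from $G_\omega$, all six elements commute with the three orthogonal projections $P_{W_k}$.

By \eqref{eq:vanish}, we have $\rho_J(c_k)=\rho_J(c_k)P_{W_k}$ and $\rho_{J'}(c_k')=\rho_{J'}(c_k')P_{W_k}$.
Now expand
\[
1=(c_1+c_1')(c_2+c_2')(c_3+c_3').
\]
A term with at least two unprimed factors lies in $I(J)$, and a term with at least two primed factors lies in $I(J')$.
Hence $1\in I(J)+I(J')$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $G$ be a countable nondegenerate amalgam.
Then $J\mapsto I(J)$ is an injection from the maximal admissible pairs to the maximal ideals of $C^*(G)$.
It maps the tempered ones bijectively onto the maximal ideals containing $\ker\lambda$, that is, onto the maximal ideals of $C^*_r(G)$.
\end{theorem}

\begin{proof}
Let $I$ be a proper ideal containing the kernel of some representation induced from $G_\omega$.
By Lemmas~\ref{lem:concentrate}~(i) and~\ref{lem:pair}, we have $I\subseteq I(J')$ for an admissible pair $J'$, which we may take to be maximal.

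Apply this to a proper ideal $I\supseteq I(J)$, where $J$ is maximal.
Lemma~\ref{lem:comaximal} forces $J=J'$, so $I=I(J)$.
Thus $I(J)$ is a maximal ideal, and the same lemma gives injectivity.
Taking instead a maximal ideal $I\supseteq\ker\lambda$, we see that $I=I(J')$.

If $J$ is tempered, then so are $\sigma_J$ and $\rho_J$.
Conversely, suppose that $J$ is maximal and $\rho_J$ is tempered.
The pair that Lemma~\ref{lem:pair} associates with $\rho_J$ is tempered, and it contains $J$ by \eqref{eq:vanish}, so it equals $J$.
\end{proof}

\begin{example}\label{ex:product}
Let $G=(\Z\times N)*_N(\Z\times N)=\F_2\times N$.
Then $K_0=K_1=G_\omega=N$, and admissibility means that $J_0=J_1$.
The simple quotients of $C^*_r(G)$ are the algebras $C^*_r(\F_2)\otimes B$, where $B$ is a simple quotient of $C^*_r(N)$.
For $N=S_3$, one of them is $M_2(C^*_r(\F_2))$, which is finite and comes from a nonabelian pair.
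So the assumption on the kernel cannot be dropped from Theorems~\ref{thm:main} and~\ref{thm:infinite} below.
\end{example}

\section{Amalgams with trivial kernel}\label{sec:trivial}

Assume in this section that $\ker G=\{e\}$ and $K_0\neq\{e\}$.
Write $R(W)=G_{W^c}$ for the group of elements that move only vertices of the half-tree $W$.
Each $R(W)$ is nontrivial, and for disjoint $W$ and $W'$, the groups $R(W)$ and $R(W')$ commute and intersect trivially.

Pick $k\in K_0\setminus\{e\}$ and $W$ with $kW\cap W=\varnothing$.
Then $R(W)\subseteq K_0$, and $kR(W)k^{-1}=R(kW)$, so $K_0$ is nonabelian.
Let $M\neq\{e\}$ be the normal closure of $[K_0,K_0]$ in $G$.
By (T1), it is generated by the groups $[G_Z,G_Z]$.

For $g\in G_0\setminus H$, define $r_g\colon\widehat{K}_1\to\widehat{K}_0$ by $(r_g\chi)(k)=\chi(g^{-1}kg)$.
For $g\in G_1\setminus H$, the same formula defines $r_g\colon\widehat{K}_0\to\widehat{K}_1$.

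\begin{definition}
A \emph{character system} is a pair $Y=(Y_0,Y_1)$ of nonempty closed $H$-invariant sets $Y_i\subseteq\widehat{K}_i$ such that
\[
r_g(Y_1)\subseteq Y_0\quad(g\in G_0\setminus H),\qquad r_g(Y_0)\subseteq Y_1\quad(g\in G_1\setminus H).
\]
\end{definition}

The formula $J_i=\bigcap_{\chi\in Y_i}\ker\chi$, with kernels taken in $C^*(K_i)$, is an order-reversing bijection between character systems and abelian admissible pairs.
We write $I(Y)=I(J)$.
Minimal character systems correspond to the maximal admissible pairs that are abelian.

\begin{lemma}\label{lem:regular}
Let $\pi$ be a representation of $G$ such that $C^*_\pi(K_0)$ has no character.
Then $\lambda\prec\pi$.
\end{lemma}

\begin{proof}
Let $F\subseteq G\setminus\{e\}$ be finite.
It suffices to find a unit vector $\eta$ with $\langle\pi(f)\eta,\eta\rangle=0$ for all $f\in F$, since then $\delta_e$ is a pointwise limit of vector states of $\pi$.

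Each $f\in F$ moves infinitely many ends.
We can therefore choose ends $x_f$ such that the $2|F|$ ends $x_f$ and $fx_f$ are distinct, and then half-trees $W_f$ around them such that all the $W_f$ and $fW_f$ are pairwise disjoint.
The algebras
\[
D_f=C^*_\pi(R(W_f)),\qquad D_f'=\pi(f)D_f\pi(f)^*=C^*_\pi(R(fW_f))\qquad(f\in F)
\]
commute with one another.
None of them has a character, because each $R(W)$ contains a conjugate of $K_0$.
Let $\theta$ be an irreducible representation of the $C^*$-algebra they generate.
Then all the $\theta(D_f)''$ and $\theta(D_f')''$ are factors.

Fix $f$.
Choose irreducible representations $\theta_1$ and $\theta_2$ of $D_f$ that factor through $\theta|_{D_f}$ and $\theta\circ\operatorname{Ad}\pi(f)|_{D_f}$, respectively.
By (A1), there is a self-adjoint $s\in D_f$ such that $1$ is an eigenvalue of $\theta_1(s)$ and $-1$ is an eigenvalue of $\theta_2(s)$.
When $\theta_1$ and $\theta_2$ are equivalent, this uses that their dimension is at least two.
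Let $p_f$ and $q_f$ be the positive and negative parts of $s$, and put $q_f'=\pi(f)q_f\pi(f)^*$.
Then $p_fq_f=0$, while $\theta(p_f)\neq0$ and $\theta(q_f')\neq0$.

By repeated use of (A2), the product $\prod_{f\in F}p_fq_f'$ is nonzero.
Let $\eta$ be a unit vector in its range.
For each $f$, the vector $\eta$ is in the range of $p_f$, and $\pi(f)^*\eta$ is in the range of $q_f$.
These ranges are orthogonal.
\end{proof}

\begin{proposition}\label{prop:trichotomy}
Every representation $\pi$ of $G$ weakly contains $\lambda$, or a representation that is trivial on $M$, or $\Ind_{G_\omega}^G\chi$ for a character $\chi$ of $G_\omega$.
\end{proposition}

\begin{proof}
Replace $\pi$ by the universal representation of $C^*_\pi(G)$.
By Lemma~\ref{lem:regular}, we may assume that $C^*_\pi(K_0)$ has a character.
Extending it to a state, we obtain a joint eigenvector for $\pi(K_0)$.
We may also assume that $M$ has no nonzero fixed vector, since its fixed vectors form a subrepresentation.

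Let $e_Z$ be the projection onto the vectors fixed by $[G_Z,G_Z]$.
Then $e_{Z_0}\neq0$, the family $(e_Z)$ is equivariant, and $e_W\leq e_Z$ when $W\subseteq Z$.
Moreover, $e_Z$ and $e_{Z^c}$ commute.
We claim that $e_Z(1-e_{Z^c})\neq0$ for every $Z$.

Suppose instead that $e_Z\leq e_{Z^c}$.
For $W\subseteq Z$, we get $e_W\leq e_Z\leq e_{Z^c}\leq e_{W^c}$.
By (T1), the inequality $e_W\leq e_{W^c}$ then holds for all $W$, so $e_W=e_{W^c}$ for all $W$.
If $W\subseteq W'$, it follows that
\[
e_W\leq e_{W'}=e_{(W')^c}\leq e_{W^c}=e_W.
\]
Any two half-trees become nested after replacing one or both by their complements if necessary.
So all the $e_W$ equal $e_{Z_0}$, whose range is then fixed by $M$.
This contradiction proves the claim.

Let $\mathcal H_Z$ be the range of $e_Z(1-e_{Z^c})$.
It is invariant under $G_Z$, which acts on it through an abelian quotient.
If $gZ\cap Z=\varnothing$, then $e_{gZ}\leq e_{Z^c}$, so $\pi(g)\mathcal H_Z$ is orthogonal to $\mathcal H_Z$.
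Choose a state on $B(\mathcal H_Z)$ that is multiplicative on the image of $G_Z$, and compose it with the compression to $\mathcal H_Z$.
This gives a state $\phi_Z$ on $C^*_\pi(G)$ that is a character on $G_Z$ and vanishes at every $g$ with $gZ\cap Z=\varnothing$.
A weak$^*$ cluster point of $(\phi_{U_n})$ is a character $\chi$ on $G_\omega$ and vanishes on $G\setminus G_\omega$.
Its GNS representation is $\Ind_{G_\omega}^G\chi$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a countable nondegenerate amalgam with $\ker G=\{e\}$ and $K_0\neq\{e\}$.
The maximal ideals of $C^*(G)$ form the following three disjoint families:
\begin{itemize}
\item[(a)] the preimages of the maximal ideals of $C^*(G/M)$,
\item[(b)] the single ideal $\ker\lambda$ if $K_0$ is nonamenable, and none if $K_0$ is amenable,
\item[(c)] the ideals $I(Y)$, one for each minimal character system $Y$.
\end{itemize}
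Each ideal in \textup{(c)} is the kernel of a representation induced from a character of $G_\omega$.
If $K_0$ is amenable, then the maximal ideals of $C^*_r(G)$ are exactly the images of those in \textup{(c)}.
\end{theorem}

\begin{proof}
The ideals in (a) are maximal, and those in (c) are maximal and pairwise distinct by Theorem~\ref{thm:general}.
If $J$ is abelian, then $\sigma_J$ weakly contains a character $\chi$.
So $\Ind_{G_\omega}^G\chi\prec\rho_J$, and the two kernels agree when $I(J)$ is maximal.

Next we show that
\begin{equation}\label{eq:not-regular}
I(Y)\not\subseteq\ker\lambda\quad\text{for every character system }Y.
\end{equation}
Take disjoint half-trees $W$ and $W'$, and nontrivial commutators $m$ in $R(W)$ and $m'$ in $R(W')$.
By \eqref{eq:vanish}, the element $(1-m)(1-m')$ belongs to $I(Y)$.
It is nonzero in $\C[G]$, so it does not belong to $\ker\lambda$.

If $K_0$ is amenable, then so is $K_1$, and all admissible pairs are tempered.
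The trivial characters form a character system, so \eqref{eq:not-regular} shows that $\ker\lambda$ is not maximal.
If $K_0$ is nonamenable, then Lemma~\ref{lem:regular} applies to every tempered representation, so $\ker\lambda$ is maximal.

Now let $\ker\pi$ be a maximal ideal.
Every representation weakly contained in $\pi$ has the same kernel.
By Proposition~\ref{prop:trichotomy}, either $\ker\pi$ belongs to (a) or (b), or it equals $\ker\Ind_{G_\omega}^G\chi$ for some $\chi$.
In the last case, Lemma~\ref{lem:pair} places it inside $I(J)$ for an abelian pair $J$.
Enlarging $J$ to a maximal pair shows that $\ker\pi$ belongs to (c).

By Lemma~\ref{lem:concentrate}~(ii), no ideal in (a) contains the kernel of a representation induced from $G_\omega$.
Together with \eqref{eq:not-regular}, this shows that the families are disjoint.
It also shows that no ideal in (a) contains $\ker\lambda$, which gives the last assertion.
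\end{proof}

For instance, if $K_0$ is amenable and perfect, then the trivial characters form the only minimal character system, and $C^*_r(G)$ has a unique maximal ideal.
Even then there are many other ideals.

\begin{proposition}\label{prop:many}
If $\ker G=\{e\}$ and $K_0$ is nontrivial and amenable, then $C^*_r(G)$ has continuum many ideals.
\end{proposition}

\begin{proof}
For each even $d\geq2$, choose two vertices of degree at least three at distance $d$.
At each of them, take two half-trees that are adjacent to it and disjoint from the geodesic joining the two vertices.
Call these four half-trees $W_1,\dotsc,W_4$.
If four ends lie one in each $W_i$, then their convex hull has exactly two branch points, at distance $d$.

Choose $k_i\in R(W_i)\setminus\{e\}$ and an end $x_i$ moved by $k_i$; it lies in $W_i$.
Put $z_d=\prod_i(1-k_i)$ and $Q_d=(x_1,\dotsc,x_4)$.
Let $L_d$ be the group of elements that fix pointwise some half-tree around each $x_i$.
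It is contained in an increasing union of conjugates of $K_0$ and $K_1$, so it is amenable.
Hence the representation $\pi_d$ on $\ell^2(G/L_d)$ is tempered.

The sixteen products of the $k_i$ send $Q_d$ to distinct quadruples, so $\pi_d(z_d)\neq0$.
If $d'\neq d$, then each translate $gQ_{d'}$ misses some $W_i$, and this $k_i$ fixes the coset $gL_{d'}$.
Since the $k_i$ commute, we get $\pi_{d'}(z_d)=0$.
Thus the ideals $\bigcap_{d\in S}\ker\pi_d$, for $S\subseteq\{2,4,6,\dotsc\}$, are pairwise distinct.
By separability there are at most continuum many ideals.
\end{proof}

\section{Infiniteness of the quotients}

We keep the assumptions of Section~\ref{sec:trivial}.
Fix a representation $\rho$ induced from $G_\omega$, and write $g$ for $\rho(g)$.

\begin{lemma}\label{lem:average}
Let $w_1,\dotsc,w_m\in C^*_\rho(G)$ and $\delta>0$.
Put $c=\sum_pw_p^*w_p$ and $r=\|\sum_pw_pw_p^*\|^{1/2}$.
Then there are $x_1,\dotsc,x_m\in C^*_\rho(G)$ and $h_1,\dotsc,h_n\in G$ such that $y=\sum_pw_px_p$ satisfies
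\[
\Big\|y^*y-\frac1n\sum_{j=1}^nh_j^*ch_j\Big\|\leq2r\|c\|^{1/2}+r^2+\delta.
\]
\end{lemma}

\begin{proof}
Our elements will satisfy $\|x_p\|\leq2$, so by approximation we may assume that each $w_p$ lies in $\rho(\C[G])$.
Choose a finite set $F\subseteq G$ whose span contains all the $w_p^*w_q$, and a half-tree $W$ adapted to $F$.

There are $t_1,\dotsc,t_m\in R(W)$ and a half-tree $V\subseteq W$ such that the $t_pV$ are pairwise disjoint.
Indeed, pick $t\in R(W)\setminus\{e\}$ and a half-tree $W'$ with $tW'\cap W'=\varnothing$; necessarily $W'\subseteq W$.
Given $k$ disjoint $R(W')$-translates of a half-tree in $W'$, applying $t$ produces $k$ more.
The assertion follows by induction.

Fix $n\geq m$ with $2\|c\|/\sqrt n\leq\delta$.
Choose pairwise disjoint half-trees $V_1,\dotsc,V_n\subseteq V$ and elements $h_j\in G$ with $h_jV_j^c\subseteq V_j$.
Then also $h_j^{-1}V_j^c\subseteq V_j$, so the projections $Q_j=P_{h_j^{-1}V_j^c}$ are pairwise orthogonal.
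With $S_j=P_{V_j}h_j$, we have $h_j=S_j+h_jQ_j$.
Let $\zeta=e^{2\pi i/n}$, and define
\[
x_p=\frac1{\sqrt n}\sum_{j=1}^n\zeta^{pj}t_ph_j,\qquad
x_p'=\frac1{\sqrt n}\sum_{j=1}^n\zeta^{pj}t_pS_j,\qquad
x_p''=x_p-x_p'.
\]
The $S_j$ have orthogonal ranges, and the $h_jQ_j$ have orthogonal initial spaces.
So $x_p'$ and $x_p''$ are contractions, and $\|x_p\|\leq2$.
Write $y=y'+y''$, where $y'=\sum_pw_px_p'$ and $y''=\sum_pw_px_p''$.

Let $a$ be in the span of $F$.
The half-trees $t_pV_j\subseteq W$ are pairwise disjoint, and $G_W$ commutes with their projections and with the $t_p$.
By \eqref{eq:compress}, the operator $P_{V_j}t_p^*at_qP_{V_k}$ is therefore $P_{V_j}aP_{V_j}$ if $(p,j)=(q,k)$, and zero otherwise.
Consequently,
\[
(x_p')^*ax_q'=\frac{\delta_{pq}}n\sum_jS_j^*aS_j,\qquad\text{and so}\qquad (y')^*y'=\frac1n\sum_jS_j^*cS_j.
\]
In particular, $\|y'\|\leq\|c\|^{1/2}$.
Moreover,
\[
h_j^*ch_j-S_j^*cS_j=h_j^*ch_jQ_j+Q_jh_j^*cS_j.
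\]
Since the $Q_j$ are orthogonal, the sum over $j$ of either term on the right has norm at most $\|c\|\sqrt n$.
Thus $(y')^*y'$ is within $\delta$ of $\frac1n\sum_jh_j^*ch_j$.

Finally, $y''=\sum_ju_jh_jQ_j$, where $u_j=n^{-1/2}\sum_p\zeta^{pj}w_pt_p$.
As $m\leq n$, we have $\sum_j\zeta^{(p-q)j}=n\delta_{pq}$, and hence
\[
y''(y'')^*=\sum_ju_jh_jQ_jh_j^*u_j^*\leq\sum_ju_ju_j^*=\sum_pw_pw_p^*.
\]
So $\|y''\|\leq r$, and $\|y^*y-(y')^*y'\|\leq2r\|c\|^{1/2}+r^2$.
\end{proof}

\begin{proposition}\label{prop:full}
Let $A$ be a nonzero quotient of $C^*_\rho(G)$ without tracial states, and let $b\in A$ be a positive element that generates $A$ as an ideal.
Then $x^*bx=1$ for some $x\in A$.
\end{proposition}

\begin{proof}
Assume that $\|b\|\leq1$, and write $1=\sum_jy_j^*by_j$ with finitely many $y_j\in A$.
Let $v_1,\dotsc,v_k$ be as in (A3), and list the products $y_jv_{i_1}\dotsm v_{i_\ell}$ of a fixed length as $a_1,\dotsc,a_m$.
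Then
\[
\sum_pa_p^*ba_p=1,\qquad \Big\|\sum_pa_pa_p^*\Big\|\leq\Big\|\sum_iv_iv_i^*\Big\|^\ell\,\Big\|\sum_jy_jy_j^*\Big\|.
\]
Choose $\ell$ so that the row $(a_1,\dotsc,a_m)$ has norm at most $1/4$.

Lift $b$ to a positive contraction $\tilde b\in C^*_\rho(G)$, and lift the row to a row $(\tilde a_p)$ of norm at most $1/4$.
The element $c=\sum_p\tilde a_p^*\tilde b\tilde a_p$ maps to $1$.
Replace each $\tilde a_p$ by $\tilde a_pf(c)$, where $f(t)=\max(1,t)^{-1/2}$.
This preserves the images and the bound on the row, and now $\|c\|\leq1$.

Apply Lemma~\ref{lem:average} to $w_p=\tilde b^{1/2}\tilde a_p$ with $\delta=1/4$, and let $x\in A$ be the image of $\sum_p\tilde a_px_p$.
Each $h_j^*ch_j$ maps to $1$, so $\|x^*bx-1\|\leq\frac12+\frac1{16}+\frac14<1$.
It remains to replace $x$ by $x(x^*bx)^{-1/2}$.
\end{proof}

\begin{theorem}\label{thm:infinite}
Let $G$ be a countable nondegenerate amalgam with $\ker G=\{e\}$ and $K_0\neq\{e\}$.
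\begin{itemize}
\item[(i)] For every minimal character system $Y$, the simple algebra $C^*(G)/I(Y)$ is purely infinite.
\item[(ii)] Every quotient $A$ of $C^*_r(G)$ by a nonzero proper ideal is properly infinite.
If $b\in A$ is positive and generates $A$ as an ideal, then $x^*bx=1$ for some $x\in A$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:concentrate}~(iii) and \eqref{eq:not-regular}, none of these quotients has a tracial state.
Proposition~\ref{prop:full}, with $\rho=\rho_J$ or $\rho=\lambda$, gives (i) and the second sentence of (ii).

The group $G$ contains $\F_2$ \cite[Section~3]{IO}, so $A$ contains a unital copy of the simple algebra $C^*_r(\F_2)$.
Choose nonzero positive elements $b_1,b_2$ of this copy with $b_1b_2=0$.
Each generates $A$ as an ideal, so there are $x_i\in A$ with $x_i^*b_ix_i=1$.
The isometries $b_i^{1/2}x_i$ have orthogonal ranges.
\end{proof}

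Adding the case $K_0=\{e\}$, which is \cite[Theorem~3.2]{IO}, we can summarize as follows.

\begin{corollary}
For a countable nondegenerate amalgam $G$ with trivial kernel, exactly one of the following holds.
\begin{itemize}
\item[(i)] $K_0$ is trivial or nonamenable, and $C^*_r(G)$ is simple.
\item[(ii)] $K_0$ is nontrivial and amenable, $C^*_r(G)$ has continuum many ideals, its maximal ideals correspond bijectively to the minimal character systems, and all its simple quotients are purely infinite.
\end{itemize}
\end{corollary}

\begin{remark}
In case (i), the algebra is selfless with respect to its trace by \cite{Ozawa,Arimoto}.
A simple purely infinite algebra is selfless with respect to any state \cite[Theorem~3]{Ozawa}.
So when the kernel is trivial, every simple quotient of $C^*_r(G)$ is selfless, whether or not $G$ is $C^*$-simple.
\end{remark}

\section{An example}\label{sec:example}

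Let $\Gamma=G_0*_HG_1$ be the amalgam of \cite[Section~4]{IO}.
We recall what is needed about it.
The group $H$ is presented by involutions $h(w)$, indexed by the nonempty binary words, with relations
\[
h(v)h(w)h(v)=h(w')\qquad\text{for }|v|\leq|w|.
\]
If $v$ is a proper prefix of $w$, then $w'$ is obtained from $w$ by changing the letter after $v$; otherwise $w'=w$.
There are involutions $g_i\in G_i$ such that $G_i\setminus H=Hg_iH$ and
\begin{equation}\label{eq:gamma}
g_0h(0w)g_0=h(10w),\qquad g_1h(1w)g_1=h(01w)
\end{equation}
for every binary word $w$, including the empty one.
By \cite[Lemma~4.3]{IO}, the kernel is trivial, and $K_i$ is generated by the $h(w)$ with $w$ beginning with $i$.
Thus $H=K_0\times K_1$, and this group is locally finite.

\begin{theorem}
The maximal ideals of $C^*_r(\Gamma)$ correspond bijectively to the minimal subshifts of the one-sided full shift on four symbols.
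In particular, there are continuum many of them, and all the simple quotients are purely infinite.
\end{theorem}

\begin{proof}
Generators of $K_i$ whose words have the same length are conjugate in $K_i$.
On the other hand, every assignment $h(w)\mapsto\varepsilon_{|w|}\in\{\pm1\}$ respects the relations of $H$.
So both $\widehat{K}_0$ and $\widehat{K}_1$ are identified with $\{\pm1\}^{\N}$, and $H$ acts trivially on them.
It follows that $r_g=r_{g_i}$ for all $g\in G_i\setminus H$.
By \eqref{eq:gamma}, both $r_{g_0}$ and $r_{g_1}$ are the shift $s$, given by $(s\varepsilon)_n=\varepsilon_{n+1}$.

A character system is therefore a pair of nonempty closed sets with $sY_1\subseteq Y_0$ and $sY_0\subseteq Y_1$.
Such a pair contains $(X,sX)$ for every minimal closed $s^2$-invariant set $X\subseteq Y_0$, and each pair $(X,sX)$ of this kind is a minimal character system.
Grouping the coordinates in twos identifies $s^2$ with the full shift on four symbols.
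There are continuum many minimal subshifts, for example the Sturmian ones.
Now apply Theorems~\ref{thm:main} and~\ref{thm:infinite}.
\end{proof}

\begin{remark}
By \eqref{eq:gamma}, the elements $h(0w)$ and $h(010w)$ are conjugate in $\Gamma$.
A character that extends to a class function on $\Gamma$ therefore satisfies $\varepsilon_{n+2}=\varepsilon_n$.
The characters considered for pure infiniteness in \cite{FG} thus correspond to the four one-point subshifts.
\end{remark}

\end{document}
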